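\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\D}{\mathsf{D}}
\newcommand{\Db}{\mathsf{D}^{\mathrm b}}
\newcommand{\p}{\mathfrak p}
\newcommand{\gen}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\fmod}{\mathsf{mod}}
\DeclareMathOperator{\Mod}{\mathsf{Mod}}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\gldim}{gldim}

\title[An elementary proof of strong generation]{An elementary proof of strong generation for complete local rings and affine algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aihara and Takahashi proved that $\Db(\fmod R)$ is built in a bounded number of steps from finitely many modules $R/\p$ when $R$ is an equicharacteristic complete local ring with perfect residue field, or is essentially of finite type over a perfect field. We give a short proof, in which the induction step for a domain consists of two four-term exact sequences of modules. It uses no derived functors, no cohomology annihilators and no separable Noether normalization.
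\end{abstract}

\maketitle

\section{Introduction}

Rings are commutative and Noetherian, and a \emph{finite} extension of rings is a module-finite one. We write $\Mod R$ for the category of $R$-modules and $\fmod R$ for the finitely generated ones. The notation $\gen{G}{m}$ is recalled in Section~\ref{s:tame}.

\begin{theorem}
Let $R$ be a complete local ring with perfect residue field, or a ring essentially of finite type over a perfect field. Then there are prime ideals $\p_1,\dots,\p_n$ of $R$ and an integer $m\ge1$ such that
\[
\Db(\fmod R)=\gen{R/\p_1\oplus\dots\oplus R/\p_n}{m}.
\]
In particular, $\Db(\fmod R)$ and the singularity category of $R$ have finite dimension.

Such an equality also holds for the bounded, half-bounded and unbounded derived categories of $\fmod R$ and of $\Mod R$, if one allows the infinite direct sums described in Section~\ref{s:tame}.
\end{theorem}

This contains the Main Theorem of Aihara and Takahashi \cite{AT}, together with its more detailed forms \cite[Theorems 4.1 and 4.3]{AT}. Their assumption that the complete local ring contains a field is not needed.

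\subsection*{Previous results and proofs}
Rouquier \cite{Ro} proved that the bounded derived category of a separated scheme of finite type over a perfect field has finite dimension. Keller and Van den Bergh removed the perfectness assumption; see \cite[Remark 4.5]{AT}. The proof in \cite{AT} starts from a separable Noether normalization and works in derived categories of bimodules and of the completed tensor product $R\mathbin{\widehat\otimes}_kR$. Iyengar and Takahashi \cite{IT1} treated all equicharacteristic excellent local rings and all rings essentially of finite type over a field. Neeman \cite{Ne} reached mixed characteristic using de Jong's alterations. Aoki \cite{Ao} treated all quasi-compact separated quasi-excellent schemes of finite dimension, using Gabber's weak local uniformization.

The simplest earlier proof that we know is that of Iyengar and Takahashi. For a domain $R$ of dimension $d$, its induction step has three stages.
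\begin{enumerate}
\item Quote the theorem that $R$ has a Noether normalization over which it is generically separable.
\item Use the Noether different, and an induction on syzygies, to find a nonzero element of $R$ that kills $\Ext_R^{d+1}(M,N)$ for all $M$ and $N$ \cite[Lemma 2.14 and 3.1--3.6]{IT1}.
\item Convert this annihilator into a generation statement. This is done by comparing syzygies over $R$ and over its quotients (\cite[\S\S5, 7]{IT1}, refined in \cite{DLT}), or by a decomposition theorem for the derived category \cite{IT2}.
\end{enumerate}

\subsection*{What is new}
The contribution is the proof; finiteness of dimension is already known for all the rings in the theorem. There are two simplifications.

First, we avoid the passage through $\Ext$ in stages (2) and (3). By Noetherian induction, the modules killed by any one nonzero element are already built in a bounded number of steps. Kernels and cokernels killed by a fixed nonzero element can therefore be ignored. Up to such errors, the ordinary tensor product $S\otimes_A-$, for a suitable regular ring $A$ and finite extension $S$, is exact, and every $R$-module is a direct summand of one of its values. These two facts are the whole induction step.

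Second, we do not need the theorem quoted in stage (1). Our argument allows $S$ to be a finite extension of $R$ instead of $R$ itself. Separability is then obtained from an arbitrary Noether normalization by taking $q$th roots.

Apart from elementary algebra and the formal properties of $\gen{G}{m}$, we use only the following textbook result. It combines Noether normalization, its analogue due to Cohen \cite[Theorem 29.4]{Ma}, and the Hilbert--Serre theorem on global dimension \cite[\S19]{Ma}.

\begin{quote}
\textbf{Normalization.} Let $R$ be a domain that is finitely generated over a field $k$, or is complete local with residue field $k$. Then $R$ is finite over a regular subring $A_0$ of finite global dimension. If $R$ contains a field, one can take $A_0=k[x_1,\dots,x_d]$ or $A_0=k[[x_1,\dots,x_d]]$, respectively.
\end{quote}

\subsection*{Ideas taken from elsewhere}
Combining induction, a regular subring and separability is the plan of \cite{AT}. The element $e$ in Lemma~\ref{l:two} is the classical one that shows the Noether different to be nonzero. For $S=R$, the resulting factorization is that of \cite[Remark 3.1]{IT1}. The reduction (T4) below is standard and is used in \cite{IT2}. Adjoining $q$th roots is a familiar device from proofs of the finiteness of integral closure and from tight closure theory. Descent of strong generation along finite surjections is known by other methods \cite{Ao,DL}; we do not use those results.

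\section{Notation}\label{s:tame}

We treat all the derived categories at once. Fix one of $\fmod$ and $\Mod$, and fix a boundedness condition: bounded, bounded above, bounded below, or none. Over any ring $R$, a \emph{complex} means a complex of this type, and $\D(R)$ is the derived category of such complexes. A \emph{graded module} is a complex with zero differential. The main case is $\D(R)=\Db(\fmod R)$.

For a finitely generated $R$-module $G$, let $[G]$ be the class of graded modules each of whose components is a direct sum of copies of $G$ (a finite sum, in the case of $\fmod$). Let $\gen{G}{1}$ consist of the direct summands in $\D(R)$ of members of $[G]$. Let $\gen{G}{m+1}$ consist of the direct summands of objects $Y$ that fit in an exact triangle
\[
X\to Y\to Z\to\Sigma X
\]
with $X\in\gen{G}{1}$ and $Z\in\gen{G}{m}$. These classes are closed under shifts, finite sums and summands. By the octahedral axiom, if two terms of an exact triangle lie in $\gen{G}{m}$ and $\gen{G}{m'}$, then the third lies in $\gen{G}{m+m'}$; see \cite[\S2.2]{BV}.

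In $\Db(\fmod R)$ this is the usual definition. In the other three categories considered in \cite{AT}, the members of $[G]$ are direct sums of shifts of $G$, so our $\gen{G}{m}$ is contained in the class denoted there by $\gen{\mathsf{ess}\,G}{m}$.

Call a class of complexes \emph{tame} if it is contained in $\gen{G}{m}$ for some $m$ and some finite direct sum $G$ of modules $R/\p$ with $\p$ prime. We must prove that $\D(R)$ is tame. A finite union of tame classes is tame, since one can add the modules $G$. We also have the following four rules.

\begin{itemize}
\item[(T1)] In a family of exact sequences of complexes $0\to X_1\to\dots\to X_s\to0$ with $s=3$ or $s=4$, if the terms in all positions but one form tame classes, then so do the terms in the remaining position. Indeed, short exact sequences give exact triangles, and a four-term sequence breaks into two short ones.
\item[(T2)] For each finitely generated module $E$, the class $[E]$ is tame. Indeed, $E$ has a finite filtration with factors $R/\p_i$. It induces on every member of $[E]$ a filtration of the same length with factors in the classes $[R/\p_i]$, and (T1) applies.
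\item[(T3)] Restriction of scalars along $R\to R/I$, and localization, take tame classes to tame classes. Indeed, these functors are exact, preserve direct sums, and take a quotient of the ring by a prime ideal to such a quotient or to zero.
\item[(T4)] If the graded modules form a tame class, then $\D(R)$ is tame. Indeed, if $Z$ is the subcomplex of cycles of $X$, then $Z$ and $X/Z$ are graded modules, and (T1) applies.
\end{itemize}

\section{Two lemmas on rings}

\begin{lemma}\label{l:one}
Let $R$ be a domain that is finitely generated over a perfect field $k$, or is complete local with perfect residue field $k$. There are finite extensions of domains $R\subseteq S\supseteq A$ such that $\gldim A<\infty$ and $\Frac S$ is separable over $\Frac A$.
\end{lemma}

\begin{proof}
Take a normalization $A_0\subseteq R$. If $R$ has characteristic zero, put $A=A_0$ and $S=R$.

Suppose that $R$ has characteristic $p>0$, so that $A_0$ is $k[x_1,\dots,x_d]$ or $k[[x_1,\dots,x_d]]$. Write $R=A_0[r_1,\dots,r_h]$, and choose a power $q$ of $p$ such that every $r_i^q$ is separable over $\Frac A_0$. In an algebraic closure of $\Frac R$, put
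\[
A=A_0^{1/q},\qquad S=A[r_1,\dots,r_h].
\]
The automorphism $z\mapsto z^{1/q}$ of the algebraic closure shows that $A\cong A_0$ and that each $r_i$ is separable over $\Frac A$. The $r_i$ are integral over $A$, so $S$ is finite over $A$. Since $k$ is perfect, the monomials $x_1^{j_1/q}\cdots x_d^{j_d/q}$ with $0\le j_1,\dots,j_d<q$ generate $A$ as an $A_0$-module. Hence they generate $S$ as an $R$-module.
\end{proof}

From now on, $R$ acts on a module of the form $S\otimes_AN$ through the left-hand factor $S$.

\begin{lemma}\label{l:two}
Let $R\subseteq S\supseteq A$ be finite extensions of domains, with $\Frac S$ separable over $\Frac A$. There are nonzero elements $c,a\in R$ with the following properties.
\begin{enumerate}
\item[(i)] For every injective map $N'\to N$ of $A$-modules, $c$ kills the kernel of $S\otimes_AN'\to S\otimes_AN$.
\item[(ii)] For every $R$-module $M$, multiplication by $a$ is a composite of $R$-linear maps
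\[
M\xrightarrow{\ u\ }S\otimes_A(S\otimes_RM)\xrightarrow{\ v\ }M.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a primitive element $\theta$ of $\Frac S$ over $\Frac A$. After multiplying it by a nonzero element of $A$, we may assume $\theta\in S$. Let $f\in A[t]$ be its minimal polynomial with denominators cleared; by separability, $f'(\theta)\neq0$. The elements $\theta^i$ with $0\le i<\deg f$ span a free $A$-module $F\subseteq S$. As $S$ is finite over $A$, there is a nonzero $b\in A$ with $bS\subseteq F$.

(i) Multiplication by $b$ on $S$ factors $A$-linearly as $S\to F\to S$. Since $F\otimes_AN'\to F\otimes_AN$ is injective, the kernel in question maps to zero in $F\otimes_AN'$. It is therefore killed by $b$, and so by the ideal $bS$. This ideal contains a nonzero $c\in R$, namely the constant term of an integral equation of least degree for $b$ over $R$.

(ii) Write $f(t_1)-f(t_2)=(t_1-t_2)\,g(t_1,t_2)$ with $g\in A[t_1,t_2]$, and put
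\[
e_0=g(\theta\otimes1,1\otimes\theta)\in S\otimes_AS,\qquad e=be_0=\sum_i y_i\otimes z_i .
\]
Since $f(\theta)=0$, the identity $(s\otimes1)e_0=(1\otimes s)e_0$ holds for $s=\theta$, and hence for all $s\in F$. Applying it to the elements of $bR\subseteq F$ gives
\begin{equation}\label{e:central}
\sum_i ry_i\otimes z_i=\sum_i y_i\otimes z_ir\qquad\text{for all }r\in R.
\end{equation}
Moreover $\sum_i y_iz_i=b\,g(\theta,\theta)=bf'(\theta)\ne0$. Choose a $\Frac R$-linear form on $\Frac S$ that does not vanish on $bf'(\theta)$. As $S$ is finite over $R$, clearing denominators gives an $R$-linear map $\tau\colon S\to R$ with $a:=\tau(bf'(\theta))\neq0$. Define
\[
u(x)=\sum_i y_i\otimes z_i\otimes x,\qquad v(y\otimes z\otimes x)=\tau(yz)\,x .
\]
The map $u$ is $R$-linear by \eqref{e:central}. The map $v$ is the action of $S$ on $S\otimes_RM$ followed by $\tau\otimes1$, so it is well defined and $R$-linear. Finally, $vu(x)=\tau(\sum_i y_iz_i)\,x=ax$.
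\end{proof}

\section{Proof of the theorem}

First let $R$ be finitely generated over a perfect field, or complete local with perfect residue field. These conditions pass to nonzero quotients, and the zero ring is a trivial case. By Noetherian induction we may assume that $\D(R/I)$ is tame for every nonzero ideal $I$. Then (T3) gives:
\begin{equation}\tag{$*$}
\text{for each nonzero $r\in R$, the complexes whose terms are killed by $r$ form a tame class.}
\end{equation}

If $rr'=0$ for some nonzero $r,r'\in R$, apply $(*)$ and (T1) to the sequences
\[
0\to rX\to X\to X/rX\to0.
\]
The outer terms are killed by $r'$ and by $r$, so $\D(R)$ is tame. We may therefore assume that $R$ is a domain. Fix $A$ and $S$ as in Lemma~\ref{l:one}, and $c$ and $a$ as in Lemma~\ref{l:two}. We apply Lemma~\ref{l:two} to graded modules degree by degree.

\medskip\noindent
\textbf{Step 1.} \emph{The graded $R$-modules $S\otimes_AN$, where $N$ is a graded $A$-module, form a tame class.}

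Let $\mathcal T_j$ be the class of those $S\otimes_AN$ for which every component of $N$ has projective dimension at most $j$. Since $\gldim A<\infty$, it suffices to show by induction on $j$ that $\mathcal T_j$ is tame. The members of $\mathcal T_0$ are summands of members of $[S]$, so $\mathcal T_0$ is tame by (T2).

For $j>0$, take an exact sequence $0\to N'\to P\to N\to0$ with $P\in[A]$. The components of $N'$ have projective dimension at most $j-1$. Tensoring with $S$ gives an exact sequence
\[
0\to C\to S\otimes_AN'\to S\otimes_AP\to S\otimes_AN\to0,
\]
in which $cC=0$ by Lemma~\ref{l:two}(i). The two middle terms lie in $\mathcal T_{j-1}$ and $\mathcal T_0$. By $(*)$ and (T1), the class $\mathcal T_j$ is tame.

\medskip\noindent
\textbf{Step 2.} \emph{The graded $R$-modules form a tame class.}

For a graded $R$-module $M$, put $T=S\otimes_A(S\otimes_RM)$. Since $S$ is finite over $A$, the graded $A$-module $S\otimes_RM$ is of our fixed type, so $T$ lies in the tame class of Step 1. Take $u$ and $v$ as in Lemma~\ref{l:two}(ii), and define
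\[
\begin{aligned}
w&\colon M\oplus\ker v\to T, & w(x,y)&=u(x)+y,\\
w'&\colon T\to M\oplus\ker v, & w'(z)&=\bigl(v(z),\ az-uv(z)\bigr).
\end{aligned}
\]
Since $vu=a$, the map $w'$ does land in $M\oplus\ker v$, and both $ww'$ and $w'w$ are multiplication by $a$. Hence $a$ kills the outer terms of the exact sequence
\[
0\to\ker w\to M\oplus\ker v\xrightarrow{\ w\ }T\to\coker w\to0 .
\]
By $(*)$ and (T1), the graded modules $M\oplus\ker v$ form a tame class, and so do their summands $M$.

\medskip
By (T4), $\D(R)$ is tame. This completes the Noetherian induction.

Now let $R=W^{-1}R_0$, where $R_0$ is finitely generated over a perfect field. Every graded $R$-module is the localization of a graded $R_0$-module: in each degree take the $R_0$-span of a generating set, chosen finite in the case of $\fmod$. Since $\D(R_0)$ is tame, (T3) and (T4) show that $\D(R)$ is tame.

Finally, the quotient functor from $\Db(\fmod R)$ to the singularity category is exact and essentially surjective. So the same module generates the singularity category in at most as many steps. \qed

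\section{Remarks}

\begin{remark}[The number of steps]
In the domain case, put $d=\gldim A$. Suppose that $[S]\subseteq\gen{G}{\ell}$ and that the complexes killed by $ac$ lie in $\gen{G}{h}$. Step 1 gives $\mathcal T_j\subseteq\gen{G}{(j+1)\ell+jh}$, and then Step 2 and (T4) give
\[
\D(R)=\gen{G}{2(d+1)\ell+2(d+2)h}.
\]
The induction step in the proof of \cite{AT} gives the smaller number $d+1+h$. This is the price of our method. It does not affect the theorem, which asserts no bound on $m$.
\end{remark}

\begin{remark}[Imperfect fields]
Perfectness was used only in Lemma~\ref{l:one}. For a domain finitely generated over an arbitrary field $k$ of characteristic $p$, that lemma needs just one change. The minimal polynomials of the $r_i$ over $k^{1/q}(x_1^{1/q},\dots,x_d^{1/q})$ are separable, and their coefficients lie in $k'(x_1^{1/q},\dots,x_d^{1/q})$ for some finite extension $k'$ of $k$. So one can take $A=k'[x_1^{1/q},\dots,x_d^{1/q}]$. The theorem thus holds for rings essentially of finite type over any field.

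For complete local rings with imperfect residue field one can quote the Cohen--Gabber theorem \cite{GO}: an equicharacteristic complete local domain is finite and generically separable over a power series ring over a field. This gives the conclusion of Lemma~\ref{l:one} with $S=R$, and the proof then covers all complete local rings.
\end{remark}

\end{document}
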